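\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\oF}{\overline{\mathbb{F}}_q}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Sums of square roots in positive characteristic]{On the sum of square roots problem in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a polynomial ring in one variable over a fixed finite field of odd characteristic. We study how small a non-zero linear combination of $n$ square roots can be at the infinite place, when the coefficients and the radicands are elements of $A$ of degree at most $d$. Liouville's inequality bounds its valuation by a function exponential in $n$. We prove a bound polynomial in $n$ and $d$ when the radicands are pairwise coprime or have a bounded number of irreducible factors, and the bound $(nd)^{O(\log n)}$ for arbitrary radicands. The same results hold for $m$-th roots in any characteristic prime to $m$. As an application, we show that lacunary subseries of the Carlitz--Goss zeta function are transcendental at fractional arguments.
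\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Background}
To compare the lengths of two polygonal paths with integral vertices, one has to determine the sign of a number
\begin{equation}\label{E:classical}
S=b_1\sqrt{a_1}+\dots+b_n\sqrt{a_n},\qquad a_i\in\ZZ_{\geq1},\quad b_i\in\ZZ.
\end{equation}
Suppose that the $a_i$ and $b_i$ have at most $d$ digits and that $S\neq0$. In its Diophantine form, \textit{the sum of square roots problem} asks whether $-\log|S|$ is bounded above by a polynomial in $n$ and $d$ (see \cite{OR81} and \cite[Problem 33]{TOPP}). The difficulty was already met by Garey, Graham and Johnson \cite{GGJ76} in their work on the Euclidean travelling salesman problem. Taking the norm of $S$ gives a bound exponential in $n$ (see \cite{BFMS00}). Eisenbrand, Haeberle and Singer \cite{EHS24} improved the dependence on the $b_i$ for fixed $a_i$ by means of the subspace theorem, at the price of an ineffective constant.

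The problem has been solved for function fields of characteristic zero. Kayal and Saha \cite{KS12} showed that if the $a_i$ and $b_i$ are polynomials of degree at most $d$ over a field of characteristic zero, with $a_i(0)\neq0$, then a non-zero power series of the form \eqref{E:classical} vanishes at the origin to order $O(dn^2)$. Gaillard and Jindal \cite{GJ23} extended this to solutions of differential equations. The proofs rest on Wronskians, as do the earlier results of Voloch \cite{Vol85} and of Brownawell and Masser \cite{BM86} on vanishing sums.

Our subject is the analogous question for polynomials over a finite field. In characteristic $p$, the Wronskian of more than $p$ functions is identically zero. One may pass to Hasse derivatives, as in the work of St\"ohr and Voloch \cite{SV86}, but the resulting estimate depends on the orders of the derivatives that occur, and bounding these orders is a problem of the same nature. To our knowledge, no bound subexponential in $n$ was previously available in this setting.

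We fix some notation. Let $q$ be a power of a prime $p$, let $A:=\FF_q[\theta]$ and $K:=\FF_q(\theta)$, and write $A_+$ for the monic elements of $A$. We equip $K$ with the absolute value $|a|:=q^{\deg a}$ and extend it to $\CC_\infty$, a completed algebraic closure of $\FF_q((1/\theta))$. The multiplicity of an irreducible polynomial $\pi$ in a polynomial $a$ is written $v_\pi(a)$. Throughout, $m\geq2$ is an integer prime to $p$, and $\theta^{1/m}\in\CC_\infty$ is a fixed $m$-th root of $\theta$.

\subsection{Lower bounds for sums of radicals}
Let $n\geq2$ and $d\geq1$. Let $a_1,\dots,a_n\in A\setminus\{0\}$ and $b_1,\dots,b_n\in A$ have degree at most $d$. Choose any $\alpha_i\in\CC_\infty$ with $\alpha_i^m=a_i$, and put
\begin{equation}\label{E:S}
S:=b_1\alpha_1+\dots+b_n\alpha_n.
\end{equation}
This element is integral over $A$ and has at most $m^n$ conjugates, each of absolute value at most $q^{2d}$. If $S\neq0$, Liouville's inequality therefore gives $|S|\geq q^{-2dm^n}$. Our main result replaces $2dm^n$ by one of the numbers
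\[
N_k:=\bigl(q^mm^3(k+1)^2nd^2\bigr)^{2mk+1},\qquad k\in\ZZ_{\geq1}.
\]

\begin{theorem}\label{T:main}
Let $S$ be as in \eqref{E:S}.
\begin{itemize}
\item[(i)] If $S\neq0$, then $|S|\geq q^{-N_k}$ with $k=\lfloor\log_2n\rfloor$.
\item[(ii)] Let $k\geq1$. Suppose that each $a_i$ has at most $k$ distinct monic irreducible factors, or that $k=1$ and the $a_i$ are pairwise coprime. If $S\neq0$, then $|S|\geq q^{-N_k}$.
\item[(iii)] Suppose that $b_1\neq0$ and that some irreducible $\pi\in A_+\setminus\{\theta\}$ satisfies $m\nmid v_\pi(a_1)$ and $\pi\nmid a_2\cdots a_n$. Then $S\neq0$ and $|S|\geq q^{-N_1}$.
\end{itemize}
\end{theorem}

Part (ii) answers the sum of square roots problem over $\FF_q[\theta]$ affirmatively for pairwise coprime radicands and for radicands with boundedly many prime factors. For example, when $q$ is odd, a non-zero combination of square roots of irreducible polynomials satisfies
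\[
-\log_q|S|\leq(32q^2nd^2)^5 .
\]
For arbitrary radicands and fixed $q$ and $m$, part (i) gives $-\log_q|S|\leq(nd)^{O(\log n)}$. This falls short of a polynomial bound, and we do not know whether a polynomial bound holds in full generality. In the other direction, when $m\mid q-1$, the quantity $-\log_q|S|$ can be as large as a constant times $n^m$ with $d=O(\log n)$, even under the hypothesis of (iii) (Example \ref{Ex:lower}). In this case the best exponent of $n$ in (iii) thus lies between $m$ and $2m+1$.

\begin{remark}
The proof uses no derivatives. We split the exponents of a power series into quotient and remainder modulo a power $Q$ of $q$, as in Christol's theorem \cite{Chr79}. As in Stepanov's method \cite{Ste69}, we construct by linear algebra an auxiliary multiplier for polynomials of the form $f^{(Q-1)/m}$. The new point is that a suitable multiplier turns one small sum of radicals into a family of small sums depending on a free variable (Proposition \ref{P:step}). We repeat this step and then specialize the variables so that exactly one term survives.
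\end{remark}

\begin{remark}
Sums of radicals occur naturally as the partial sums of the Carlitz--Goss zeta function $\zeta_A(s)=\sum_{a\in A_+}a^{-s}$ at a fraction $s$ (see \cite[Ch.~8]{Goss}). Yu \cite{Yu91} proved that $\zeta_A(s)$ is transcendental when $s$ is a positive integer. For fractional $s$, Theorem \ref{T:main} yields the transcendence of the subseries in which the degrees are restricted to a set with large enough multiplicative gaps (Corollary \ref{C:zeta}). It does not yield the transcendence of $\zeta_A(s)$ itself.
\end{remark}

\subsection{Outline of the paper}
In \S2, we expand radicals as power series, give the example mentioned above and construct the auxiliary polynomial. In \S3, we show that one radicand can be told apart from the others by a few primes, and we reduce Theorem \ref{T:main} to a multiplicity estimate (Theorem \ref{T:mult}). In \S4, we prove this estimate and deduce Corollary \ref{C:zeta}.

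\section{Radicals and auxiliary polynomials}

\subsection{Radicals as power series}
Put $u:=1/\theta$ and $\cU:=1+u\FF_q[u]$. We write $\oF$ for the algebraic closure of $\FF_q$ in $\CC_\infty$, and $\ord$ for the order of vanishing at $u=0$. By a \textit{prime of $\cU$} we mean an irreducible polynomial lying in $\cU$. Every element of $\cU$ is uniquely a product of such primes. We call $h\in\cU$ \textit{$m$-free} if $v_P(h)<m$ for every prime $P$.

For a non-zero $a\in A$ with leading coefficient $c$, set $\langle a\rangle:=c^{-1}\theta^{-\deg a}a\in\cU$. This is a polynomial in $u$ of degree at most $\deg a$. The map $a\mapsto\langle a\rangle$ is multiplicative, sends $\theta$ to $1$, and sends the other irreducible elements of $A_+$ bijectively to the primes of $\cU$.

For $h\in\cU$ and $y\in\ZZ_p$, the binomial series defines $h^y\in1+u\FF_q[[u]]$. In particular, $h^{1/m}$ is the unique $m$-th root of $h$ with constant term $1$. For $a\in A_+$ and $y\in\frac1m\ZZ$, we put $a^y:=\theta^{y\deg a}\langle a\rangle^y$. We shall often use the identity $E(u)^q=E(u^q)$ for $E\in\FF_q[[u]]$.

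The following vanishing property of power sums is classical (cf. \cite[Ch.~8]{Goss} and \cite{She98}).

\begin{proposition}\label{P:powersum}
Let $y=\sum_{i\geq0}y_iq^i\in\ZZ_p$ with $0\leq y_i<q$, and let $D\geq1$ and $j\geq0$. If $y_0+\dots+y_{j-1}<(q-1)D$, then
\[
\ord\sum_{a\in A_+,\ \deg a=D}\langle a\rangle^y\geq q^j .
\]
\end{proposition}

\begin{proof}
Here $\langle a\rangle$ runs over the polynomials $h=1+c_1u+\dots+c_Du^D$ with $c_i\in\FF_q$, and
\[
h^y\equiv\prod_{i<j}h(u^{q^i})^{y_i}\pmod{u^{q^j}}.
\]
The right hand side is a polynomial in $c_1,\dots,c_D$ of total degree less than $(q-1)D$. In each of its monomials some $c_i$ has exponent less than $q-1$, and the sum over that $c_i$ vanishes.
\end{proof}

\begin{example}\label{Ex:lower}
Suppose that $m\mid q-1$, and let $D\geq2$. Consider
\[
S:=\sum_{a\in A_+,\ \deg a=D}a^{1-1/m}.
\]
It has the form \eqref{E:S} with $n=q^D$, radicands $a^{m-1}$ and $d=(m-1)D$. The hypothesis of Theorem \ref{T:main}(iii) holds with any irreducible $\pi\in A_+$ of degree $D$, so $S\neq0$. With $c:=(q-1)/m$, we have $1-1/m=(c+1)+cq+cq^2+\cdots$. The first $mD-2$ digits add up to $(q-1)D-2c+1<(q-1)D$. Proposition \ref{P:powersum} then gives
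\[
-\log_q|S|\geq q^{mD-2}-D=q^{-2}n^m-\log_qn .
\]
\end{example}

\subsection{An auxiliary polynomial}\label{S:aux}
In this subsection, $\Delta$ is a positive integer and $f_1,\dots,f_n\in\cU$ have degree at most $\Delta$. We put $\varphi_i:=f_i^{-1/m}$ and fix a power $Q$ of $q$ such that
\begin{equation}\label{E:Q}
Q\equiv1\pmod m,\qquad Q>mn\Delta^2 .
\end{equation}
Set $e:=(Q-1)/m$, so that $e\geq n\Delta^2$. Since $\varphi_i(x^Q)=\varphi_i(x)^Q=\varphi_i(x)f_i(x)^{-e}$, we have
\begin{equation}\label{E:frob}
\varphi_i(x)=f_i(x)^e\varphi_i(x^Q).
\end{equation}

\begin{proposition}\label{P:aux}
There exist a non-zero $B\in\FF_q[x]$ of degree at most $e$ and polynomials $\kappa_1,\dots,\kappa_n\in\FF_q[X,Y]$ such that, for every $i$,
\begin{equation}\label{E:kappa}
\kappa_i(x,x^Q)=B(x)f_i(x)^e,\qquad \deg_X\kappa_i<Q-\Delta,\qquad \deg_Y\kappa_i<\Delta .
\end{equation}
\end{proposition}

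\begin{proof}
For any $B$ of degree at most $e$, define $\kappa_i$ by replacing each monomial $x^{\mu Q+\nu}$ of $Bf_i^e$, where $0\leq\nu<Q$, with $X^\nu Y^\mu$. The first condition in \eqref{E:kappa} then holds. So does the third, because $\deg(Bf_i^e)\leq e(1+\Delta)\leq2e\Delta<Q\Delta$. The second asks that the coefficient of $X^\nu Y^\mu$ in $\kappa_i$ vanish for $Q-\Delta\leq\nu<Q$, $0\leq\mu<\Delta$ and $1\leq i\leq n$. These are $n\Delta^2$ homogeneous linear equations in the $e+1>n\Delta^2$ coefficients of $B$, so they have a non-zero solution.
\end{proof}

We fix such $B$ and $\kappa_1,\dots,\kappa_n$. The bound on $\deg_X\kappa_i$ leaves room to multiply by a polynomial of degree $\Delta$ in $X$ without reaching degree $Q$. This has the following consequence.

\begin{proposition}\label{P:step}
Let $R$ be a polynomial ring over $\oF$ in finitely many variables, let $z$ be a further variable and let $M\in\ZZ_{\geq1}$. Suppose that $G_1,\dots,G_n\in R[u]$ have degree at most $\Delta$ in $u$ and satisfy
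\[
\sum_{i=1}^nG_i(u)\varphi_i(u)\equiv0\pmod{u^{MQ}}.
\]
Then
\[
\sum_{i=1}^nG_i(z)\kappa_i(z,u)\varphi_i(u)\equiv0\pmod{u^{M}}.
\]
\end{proposition}

\begin{proof}
Denote the first sum by $T(u)$ and the second by $T^*(z,u)$. By \eqref{E:kappa} and \eqref{E:frob},
\[
T^*(z,z^Q)=\sum_{i=1}^nG_i(z)B(z)f_i(z)^e\varphi_i(z^Q)=B(z)T(z)\in z^{MQ}R[[z]].
\]
Moreover, $T^*$ has degree less than $Q$ in $z$. Hence, for $0\leq\nu<Q$, the coefficient of $z^\nu u^\mu$ in $T^*(z,u)$ equals the coefficient of $z^{\mu Q+\nu}$ in $T^*(z,z^Q)$. The latter is zero when $\mu<M$.
\end{proof}

\section{A reduction of Theorem \ref{T:main} to a multiplicity estimate}

\subsection{Isolating sets of primes}

\begin{definition}
Let $h_1,\dots,h_n\in\cU$. A set $\cP$ of primes of $\cU$ \textit{isolates} $h_j$ if for each $i\neq j$ there is a $P\in\cP$ with $v_P(h_i)\neq v_P(h_j)$.
\end{definition}

The first case below is the standard halving argument for witness sets (cf. \cite{KLRS96}).

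\begin{proposition}\label{P:isolate}
Let $n\geq2$, let $h_1,\dots,h_n\in\cU$ be distinct, and let $k\geq1$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $k\geq\lfloor\log_2n\rfloor$;
\item[(b)] each $h_i$ has at most $k$ distinct prime factors;
\item[(c)] the $h_i$ are pairwise coprime.
\end{itemize}
Then some $h_j$ is isolated by a set of at most $k$ prime divisors of $h_1\cdots h_n$.
\end{proposition}

\begin{proof}
In case (a), choose a prime $P$ such that $v_P$ is not constant on the $h_i$. Keep only those $h_i$ on which $v_P$ takes a least frequent one of its values. At least one and at most half of the $h_i$ remain. After at most $\lfloor\log_2n\rfloor$ such steps a single $h_j$ is left, and the chosen primes isolate it.

In case (b), choose $h_j$ with the largest number of distinct prime factors, and let $\cP$ be the set of these factors. If $v_P(h_i)=v_P(h_j)$ for all $P\in\cP$, then by maximality $h_i$ has no other prime factor, so $h_i=h_j$.

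In case (c), any $h_j\neq1$ is isolated by any one of its prime factors.
\end{proof}

\subsection{The multiplicity estimate}
The following statement will be proved in \S4.

\begin{theorem}\label{T:mult}
Let $\Delta,k\in\ZZ_{\geq1}$. Let $f_1,\dots,f_n\in\cU$ be $m$-free, let $g_1,\dots,g_n\in\oF[u]$ with $g_1\neq0$, and suppose that all these polynomials have degree at most $\Delta$. Let $P_1,\dots,P_k$ be primes of $\cU$ such that $i=1$ is the only index satisfying
\[
v_{P_1}(f_i)=\dots=v_{P_k}(f_i)=m-1 .
\]
Then, for every power $Q$ of $q$ satisfying \eqref{E:Q},
\[
\ord\sum_{i=1}^ng_if_i^{-1/m}<(km+1)Q^{2mk+1}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:main}, assuming Theorem \ref{T:mult}]
In case (iii) we put $k:=1$. We discard the terms with $b_i=0$. For each remaining $i$, there is a $\gamma_i\in\oF^\times$ such that
\[
b_i\alpha_i=\gamma_i\theta^{D_i/m}\langle b_i\rangle\langle a_i\rangle^{1/m},\qquad D_i:=m\deg b_i+\deg a_i\leq2md .
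\]
Split $S$ into subsums according to the class of $D_i$ modulo $m$. The valuations of the non-zero subsums lie in different classes modulo $\ZZ$. Hence $|S|\geq|S'|$ for each subsum $S'$. In cases (i) and (ii), let $S'$ be a non-zero subsum. In case (iii), let $S'$ be the subsum containing the first term.

Let $D\geq0$ be the largest $D_i$ occurring in $S'$. Write $\langle a_i\rangle=\rho_i^mh_i$ with $\rho_i,h_i\in\cU$ and $h_i$ $m$-free. Then
\begin{equation}\label{E:T}
T:=\theta^{-D/m}S'=\sum_iw_ih_i^{1/m},\qquad w_i:=\gamma_iu^{(D-D_i)/m}\langle b_i\rangle\rho_i\in\oF[u].
\end{equation}
We have $\deg h_i\leq d$ and $\deg w_i\leq D/m\leq2d$. Since $|S|\geq|T|$, it suffices to prove that $\ord T\leq N_k$.

In \eqref{E:T}, collect the terms having the same $h_i$, and delete those whose total coefficient is zero. At least one term remains. In cases (i) and (ii), this is because $T\neq0$. In case (iii), it is because $\langle\pi\rangle$ divides $h_1$ and no other $h_i$, so that the first term is unchanged. If only one term remains, then $\ord T\leq2d\leq N_k$.

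Otherwise, one of the remaining $h_i$, say $h_1$, is isolated by a non-empty set $\cP$ of at most $k$ primes, each of degree at most $d$. This follows from Proposition \ref{P:isolate} in cases (i) and (ii), and we take $\cP=\{\langle\pi\rangle\}$ in case (iii). As $N_k$ increases with $k$ and with $n$, we may assume that $\cP=\{P_1,\dots,P_k\}$ has $k$ elements and that $n$ terms remain.

Let $H:=\prod_{l=1}^kP_l^{\varepsilon_l}$, where $0\leq\varepsilon_l<m$ is chosen so that $v_{P_l}(h_1H)\equiv1\pmod m$. Put
\[
r_i:=\prod_PP^{\lceil v_P(h_iH)/m\rceil},\qquad f_i:=\frac{r_i^m}{h_iH},\qquad g_i:=w_ir_i .
\]
Then $f_i\in\cU$ is $m$-free, $g_1\neq0$, and
\[
H^{1/m}T=\sum_{i=1}^ng_if_i^{-1/m}.
\]
Since the $h_i$ are $m$-free, we have $v_{P_l}(f_i)=m-1$ if and only if $v_{P_l}(h_i)=v_{P_l}(h_1)$. This holds for all $l$ precisely when $i=1$.

The polynomial $r_i$ divides $h_iP_1\cdots P_k$, and $f_i$ divides $(h_iP_1\cdots P_k)^{m-1}$. Thus $\deg g_i\leq(k+3)d$ and $\deg f_i\leq(m-1)(k+1)d$, and both are at most $\Delta:=m(k+1)d$. The order of $q$ modulo $m$ is at most $m-1$, so we can satisfy \eqref{E:Q} with $Q\leq q^{m-1}mn\Delta^2$. As $H^{1/m}$ is a unit, Theorem \ref{T:mult} gives
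\[
\ord T<(km+1)Q^{2mk+1}\leq(qQ)^{2mk+1}\leq N_k. \qedhere
\]
\end{proof}

\section{The Proof of Theorem \ref{T:mult}}

We apply \S\ref{S:aux} to the polynomials $f_1,\dots,f_n$ of Theorem \ref{T:mult}, and keep the notation $\varphi_i$, $e$, $B$ and $\kappa_i$. Let $F\in\cU$ be the least common multiple of the $f_i$, and put $F_i:=F/f_i$. Then $\deg F_i\leq(n-1)\Delta$, and $v_{P_l}(F)=m-1$ for every $l$.

\begin{proof}[Proof of Theorem \ref{T:mult}]
Put $t:=2mk$ and $M:=(km+1)Q$. Suppose, for a contradiction, that
\[
\sum_{i=1}^ng_i(u)\varphi_i(u)\equiv0\pmod{u^{MQ^t}}.
\]

\textit{Step 1: introducing free variables.}
The coefficients $G_i(z)\kappa_i(z,u)$ produced by Proposition \ref{P:step} lie in $R[z][u]$ and again have degree at most $\Delta$ in $u$. We may therefore apply that proposition $t$ times, with a new variable each time. We obtain
\[
\sum_{i=1}^ng_i(z_1)\kappa_i(z_1,z_2)\kappa_i(z_2,z_3)\cdots\kappa_i(z_t,u)\,\varphi_i(u)\equiv0\pmod{u^M}
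\]
in $\oF[[u]][z_1,\dots,z_t]$. Any $\oF[[u]]$-algebra homomorphism preserves this congruence. Let $x_1,\dots,x_k$ be new variables. We substitute $u$ for every $z_j$ with $j$ odd, and $x_l$ for $z_{2j}$ when $(l-1)m<j\leq lm$. The result is
\begin{equation}\label{E:chain}
\sum_{i=1}^ng_i(u)\varphi_i(u)\prod_{l=1}^k\kappa_i(u,x_l)^m\kappa_i(x_l,u)^m\equiv0\pmod{u^M}.
\end{equation}

\textit{Step 2: lowering the degrees in the $x_l$.}
Consider the ring
\[
\cO:=\oF[[u]][x_1,\dots,x_k]/(x_1^Q-u,\dots,x_k^Q-u).
\]
It is a free $\oF[[u]]$-module, and the monomials of degree less than $Q$ in each $x_l$ form a basis. In $\cO$ we have $f_i(x_l)^Q=f_i(u)$ and, by \eqref{E:kappa}, $\kappa_i(x_l,u)=B(x_l)f_i(x_l)^e$. Since $me=Q-1$, it follows that
\begin{equation}\label{E:collapse}
F(x_l)\kappa_i(x_l,u)^m=B(x_l)^mf_i(u)F_i(x_l)\qquad\text{in }\cO.
\end{equation}
Define
\[
\Phi:=\sum_{i=1}^ng_i(u)f_i(u)^k\varphi_i(u)\prod_{l=1}^k\kappa_i(u,x_l)^mF_i(x_l)\in\oF[[u]][x_1,\dots,x_k].
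\]
Multiplying \eqref{E:chain} by $\prod_lF(x_l)$ and using \eqref{E:collapse}, we see that the image of $\Phi\prod_lB(x_l)^m$ lies in $u^M\cO$.

Write $B(x)=x^\sigma B_1(x)$ with $B_1(0)\neq0$ and $\sigma\leq e$. The element $B_1(x_l)$ is a unit of $\cO$, because its $Q$-th power is $B_1(u)$. Also $x_l^{m\sigma}$ divides $x_l^Q=u$. Hence $B(x_l)^m$ divides $u$ in $\cO$, and so the image of $u^k\Phi$ lies in $u^M\cO$. As $\cO$ is free, the image of $\Phi$ lies in $u^{M-k}\cO$.

In $\Phi$, the variable $x_l$ enters $\kappa_i$ only through its second argument. Therefore
\[
\deg_{x_l}\Phi\leq m\Delta+(n-1)\Delta\leq mn\Delta<Q .
\]
So $\Phi$ is already written in the above basis of $\cO$, and we conclude that
\begin{equation}\label{E:Phi}
\Phi\equiv0\pmod{u^{M-k}}\qquad\text{in }\oF[[u]][x_1,\dots,x_k].
\end{equation}

\textit{Step 3: isolating the first term.}
Let $\beta_l\in\oF$ be a root of $P_l$. We have $F_i(\beta_l)\neq0$ if and only if $v_{P_l}(f_i)=m-1$. By hypothesis, $\prod_lF_i(\beta_l)$ is non-zero for $i=1$ and zero for all other $i$. Evaluating \eqref{E:Phi} at $x_l=\beta_l$ and dropping units, we get
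\begin{equation}\label{E:single}
g_1(u)\prod_{l=1}^k\kappa_1(u,\beta_l)^m\equiv0\pmod{u^{M-k}}.
\end{equation}

We claim that the polynomial $\kappa_1(x,\beta_l)$ is non-zero. Let $\gamma\in\oF$ satisfy $\gamma^Q=\beta_l$, so that $x^Q-\beta_l=(x-\gamma)^Q$. By \eqref{E:kappa},
\[
\kappa_1(x,\beta_l)\equiv B(x)f_1(x)^e\pmod{(x-\gamma)^Q}.
\]
Since $f_1$ is $m$-free and irreducible polynomials over $\FF_q$ are separable, every root of $f_1$ has multiplicity at most $m-1$. As $B\neq0$ and $\deg B\leq e$, the multiplicity of $\gamma$ in $Bf_1^e$ is at most $e+(m-1)e=Q-1$. This proves the claim.

The left hand side of \eqref{E:single} is therefore a non-zero polynomial. Its degree is at most
\[
\Delta+km(Q-1)<(km+1)Q-k=M-k,
\]
which contradicts \eqref{E:single}.
\end{proof}

We conclude with the application to zeta values. Let $s=r/m$ be a fraction in lowest terms, and put
\[
S_D(s):=\sum_{a\in A_+,\ \deg a=D}a^{-s}.
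\]
Proposition \ref{P:powersum} with $j=D-1$ shows that
\begin{equation}\label{E:tail}
|S_D(s)|\leq q^{|s|D-q^{D-1}},\qquad D\geq1,
\end{equation}
where $|s|$ is the usual absolute value. Thus $\zeta_A(s)=\sum_{D\geq0}S_D(s)$ converges, and so do all its subseries. The radicals occurring in degree at most $D$ generate a field whose degree over $K$ is doubly exponential in $D$. For this reason, Liouville's inequality would give the next result only for gaps of exponential size. The use of an $\FF_q$-linear equation in the proof goes back to Wade \cite{Wad41}.

\begin{corollary}\label{C:zeta}
Let $s$ be a rational number whose denominator $m\geq2$ is prime to $p$. Let $D_1<D_2<\cdots$ be positive integers such that $D_{j+1}\geq18mD_j$ for infinitely many $j$. Then $\sum_{j\geq1}S_{D_j}(s)$ is transcendental over $K$.
\end{corollary}

\begin{proof}
Denote the sum by $Z$, and suppose that it is algebraic over $K$. Let $q_0>1$ be a power of $q$ with $q_0\equiv1\pmod m$. There are $c_0,\dots,c_L\in A$, not all zero, such that $\sum_lc_lZ^{q_0^l}=0$.

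Take a large $j$ with $D_{j+1}\geq18mD_j$. Put $D:=D_j$ and
\[
Z_j:=\sum_{i\leq j}S_{D_i}(s),\qquad R_j:=\sum_{l=0}^Lc_lZ_j^{q_0^l}=\sum_{l=0}^Lc_l(Z_j-Z)^{q_0^l}.
\]
By \eqref{E:tail} and the inequality $18m\geq14m+8$, for $j$ large we have
\begin{equation}\label{E:small}
-\log_q|R_j|\geq q^{D_{j+1}-2}\geq q^{(14m+8)D-2}.
\end{equation}

Write $-r=mr_1+r_0$ with $0<r_0<m$, and put $\alpha_a:=a^{r_0/m}$. Then
\[
R_j=\sum_aC(a)\alpha_a,\qquad C(X):=\sum_{l=0}^Lc_lX^{r_1-r(q_0^l-1)/m},
\]
where $a$ runs over the elements of $A_+$ with degree in $\{D_1,\dots,D_j\}$. The exponents in $C$ are distinct integers, so $C$ is a non-zero Laurent polynomial over $A$, independent of $j$. Fix $N\geq0$ with $X^NC(X)\in A[X]$. Let $W$ be the product of all elements of $A_+$ of degree at most $D$, so that $\deg W\leq2Dq^D$.

For $j$ large, $W^NR_j$ is a sum of the form \eqref{E:S}, with coefficients $W^NC(a)\in A$, radicands $a^{r_0}$ and $n,d\leq q^{2D}$. Let $\pi\in A_+$ be irreducible of degree $D$. It divides no radicand other than $\pi^{r_0}$, and for $j$ large we have $\pi\neq\theta$ and $C(\pi)\neq0$. By Theorem \ref{T:main}(iii), $R_j\neq0$ and, for $j$ large,
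\[
-\log_q|R_j|\leq N\deg W+\bigl(4q^mm^3q^{6D}\bigr)^{2m+1}\leq2q^{(14m+7)D}.
\]
This contradicts \eqref{E:small} once $j$ is large enough.
\end{proof}

\end{document}
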